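\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{sublemma}{}[theorem]

\newcommand{\cN}{{\mathcal N}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}

\begin{document}

\title[Comparing display sets]{Comparing Display Sets of Normal and Tree-Child Networks: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The phylogenetic trees embedded in a phylogenetic network form its display set. D\"ocker, Linz, and Semple proved that one can decide in quadratic time whether a normal network and a tree-child network have the same display set. In this paper, we give a short, self-contained proof of their theorem. The resulting algorithm makes only local tests, and so the running time improves to linear in the number of leaves.
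\end{abstract}

\maketitle

\section{Introduction}

When species exchange genetic material, their history is described by a phylogenetic network, while a single gene follows one of the trees embedded in that network. It is therefore natural to ask what these trees reveal about the network, and how hard they are to compute with. Testing whether one given tree is embedded is NP-complete~\cite{kan08}, although it takes polynomial time for tree-child networks~\cite{ier10}.

Testing whether two networks embed the same trees, a problem raised in~\cite{gun17} for reticulation-visible networks, is $\Pi^P_2$-complete in general~\cite{doe19}. However, D\"ocker, Linz, and Semple~\cite{doe21} solved it in quadratic time when one network is normal and the other is tree-child. Their proof is a long case analysis, and the purpose of this paper is to replace it with a short argument. We first give the definitions needed to state the result.

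Let $X$ be a non-empty finite set. A {\em phylogenetic network on $X$} is an acyclic directed graph without parallel arcs whose vertices are of the following kinds:
\begin{enumerate}[(i)]
\item a single {\em root}, with in-degree zero and out-degree two;
\item {\em leaves}, with in-degree one and out-degree zero, which are the elements of $X$;
\item {\em tree vertices}, with in-degree one and out-degree two; and
\item {\em reticulations}, with in-degree two and out-degree one.
\end{enumerate}
When $|X|=1$, the graph whose only vertex is the element of $X$ also counts as a network. A network without reticulations is a {\em phylogenetic $X$-tree}. A network is {\em tree-child} if each vertex other than a leaf has a child that is not a reticulation. An arc $(u, v)$ is a {\em shortcut} if some directed path from $u$ to $v$ avoids it, and a tree-child network without shortcuts is {\em normal}.

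A network $\cN$ on $X$ {\em displays} a phylogenetic $X$-tree $\cT$ if some subgraph of $\cN$ is a directed tree that contains the root, has leaf set $X$, and becomes $\cT$ when its vertices of out-degree one are suppressed. Here and below, suppressing a root of out-degree one means deleting it. The {\em display set} $T(\cN)$ consists of the trees displayed by $\cN$, taken up to isomorphisms fixing $X$. We consider the following problem.

\medskip
\noindent {\sc Display-Set-Equivalence} \\
\noindent {\bf Input.} Phylogenetic networks $\cN$ and $\cN'$ with the same leaf set $X$. \\
\noindent {\bf Output.} Whether or not $T(\cN)=T(\cN')$.

\begin{theorem}
\label{main}
If $\cN$ is normal and $\cN'$ is tree-child, then {\sc Display-Set-Equivalence} can be solved in time $O(|X|)$ and, in particular, in time quadratic in $|X|$.
\end{theorem}

We assume that the networks are given by adjacency lists, and that a leaf can be found from its label in constant time. Without the second assumption, the leaves can be matched first at quadratic cost.

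Some remarks on earlier work are in order. Willson~\cite{wil11} showed that two normal networks with the same display set are isomorphic, so the difficulty lies in the shortcuts of $\cN'$. From~\cite{doe21} we take the plan of removing trivial shortcuts and then reducing cherries and reticulated cherries of $\cN$. The two exceptional configurations that we call ladders were also found there, and we borrow their name from the caterpillar ladders of Linz and Semple~\cite{lin22}. The pairing of trees in Lemma~\ref{types}(ii) is used by Bordewich, Linz, and Semple~\cite{bor24}. Janssen and Murakami~\cite{jan21} earlier obtained a linear-time algorithm from cherry reductions, for the problem of whether one tree-child network contains another. No result of these papers is assumed below.

The simplification has two sources. First, the trees displayed by $\cN$ fall into at most two types, according to the position of one leaf $b$, and the cluster beside $b$ is always as large as its type allows. This sharpens a lemma of~\cite{doe21}, and it lets a pigeonhole argument do most of the work of the three structural propositions of that paper. Second, a ladder can be exchanged for a four-cycle without changing the display set. As a result, we never need to determine the shape of $\cN$ above the reticulated cherry, we make no use of visibility sets, and the algorithm compares no sets of leaves. The case of two arbitrary tree-child networks, posed in~\cite{doe21}, is not addressed here.

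Section~\ref{prelim} collects some elementary facts. Section~\ref{structure} proves the one structural proposition that we need, and Section~\ref{recur} justifies the reductions. The algorithm and the proof of Theorem~\ref{main} are in Section~\ref{algorithm}.

\section{Preliminaries}
\label{prelim}

Paths are directed, and $u$ {\em reaches} $v$ if there is a path, possibly of length zero, from $u$ to $v$. Distinct vertices with a common parent are {\em siblings}. In a tree-child network, no parent, child, or sibling of a reticulation is a reticulation. The parent of a leaf $x$ is denoted by $p_x$. In a phylogenetic tree, the {\em cluster} of a vertex is the set of leaves that it reaches. Any two clusters of a tree are disjoint or nested.

\medskip
\noindent {\bf Tree-paths and switchings.} Let $\cN$ be a tree-child network on $X$. For each vertex $u$, fix a path from $u$ to a leaf on which no vertex, except perhaps $u$, is a reticulation. This is the {\em tree-path for $u$}, and we denote its last vertex by $\ell(u)$.

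A {\em switching} $\cS$ of $\cN$ is obtained by deleting one of the two arcs into each reticulation. We say that $\cS$ {\em uses} the remaining arcs and {\em avoids} the deleted ones. A switching is a spanning tree of $\cN$ that contains every tree-path. So its leaf set is $X$, and suppressing its vertices of out-degree one gives a tree $\cT_{\cS}\in T(\cN)$. Every displayed tree arises in this way. Indeed, a subgraph that displays it is contained in a switching, and the two are equal because each is the union of its paths from the root to $X$.

For an arc $e$, let $\cS[e]$ be the switching that uses $e$ and agrees with $\cS$ on all arcs with a different head. Let $\cS(u)$ be the set of leaves that $u$ reaches in $\cS$. These sets are the clusters of $\cT_{\cS}$, and $\ell(u)\in \cS(u)$. A vertex is {\em full} in $\cS$ if it is a leaf or has out-degree two in $\cS$. Thus any non-reticulation can be made full by switching on the arcs that leave it.

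\begin{lemma}
\label{basic}
Let $u$ and $w$ be vertices of a tree-child network.
\begin{enumerate}[{\rm (i)}]
\item If $w$ reaches $\ell(u)$, then $w$ reaches $u$ or lies on the tree-path for $u$. In particular, a reticulation child of $u$ does not reach $\ell(u)$.
\item If $w$ is full in a switching $\cS$ and $\cS(u)=\cS(w)$, then $u$ reaches $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) holds because every vertex after $u$ on its tree-path has only one parent. In (ii), one of $u$ and $w$ reaches the other in $\cS$, and every vertex strictly below $w$ in $\cS$ has a smaller cluster than $w$.
\end{proof}

\noindent {\bf Cherries and reticulated cherries.} Two leaves $a$ and $b$ that are siblings form a {\em cherry} $\{a, b\}$. An ordered pair $(a, b)$ of leaves is a {\em reticulated cherry} if $p_b$ is a reticulation and $(p_a, p_b)$ is an arc, called its {\em reticulation arc}. If a switching $\cS$ uses this arc, then $\{a, b\}$ is a cherry of $\cT_{\cS}$. We call $(a, b)$ {\em proper} if the converse holds for every switching. The next two lemmas are well known (see~\cite{bor16, car09, doe21}), and we include their proofs for completeness.

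\begin{lemma}
\label{cherries}
A tree-child network with $n\ge 2$ leaves has a cherry or a reticulated cherry, and it has fewer than $4n$ vertices.
\end{lemma}

\begin{proof}
Take a vertex of out-degree two that reaches no other such vertex. One of its children is a leaf, and the other is a leaf or a reticulation whose child is a leaf. This proves the first claim. If there are $k$ reticulations, then the tree-paths for them and for the root end at distinct leaves, so $k<n$. Counting arcs shows that $n+k-1$ vertices have out-degree two, so there are $2n+2k-1$ vertices in all.
\end{proof}

\noindent {\bf Deleting arcs and leaves.} For an arc $e$ into a reticulation, $\cN\backslash e$ is obtained by deleting $e$ and suppressing both of its ends. For a leaf $b$ that belongs to a cherry, or any leaf $b$ of a tree, $\cN\backslash b$ is obtained by deleting $b$ and suppressing $p_b$. A shortcut $(u, v)$ is {\em trivial} if the other parent of $v$ is a child of $u$.

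\begin{lemma}
\label{deleting}
Let $\cN$ be a tree-child network, let $e$ be any arc into a reticulation, and let $b$ be any leaf in a cherry.
\begin{enumerate}[{\rm (i)}]
\item Each of $\cN\backslash e$ and $\cN\backslash b$ is a tree-child network, and is normal if $\cN$ is.
\item $T(\cN\backslash e)=\{\cT_{\cS}: \mbox{$\cS$ is a switching of $\cN$ that avoids $e$}\}$.
\item If $e$ is a trivial shortcut, then $T(\cN\backslash e)=T(\cN)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every arc created by a suppression ends at a vertex of in-degree one. So no parallel arcs or shortcuts arise, and each remaining non-leaf vertex still has a child that is not a reticulation. If the tail of $e$ is the root, then its other child reaches the other parent of the head of $e$, so it is a tree vertex and becomes the new root. This proves (i). The switchings of $\cN\backslash e$ correspond to those of $\cN$ that avoid $e$, which gives (ii). For (iii), let $e=(u, v)$, let $u'$ be the other parent of $v$, and let $w$ be the other child of $u'$. Whichever arc into $v$ a switching uses, one of $u$ and $u'$ is suppressed and the other is left with the subtrees at $v$ and $w$ below it. So the choice does not affect the tree.
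\end{proof}

In outline, the algorithm first removes the trivial shortcuts of $\cN'$ and then repeatedly picks a cherry or reticulated cherry of $\cN$. If the display sets are equal, then, after at most one local change, $\cN'$ has the same cherry or reticulated cherry, and we reduce it in both networks.

\section{Structural Properties}
\label{structure}

Throughout this section, $|X|\ge 2$ and $b$ is a fixed leaf. For a phylogenetic $X$-tree $\cT$, let $A(\cT)$ be the cluster of the sibling of $b$. Note that $A(\cT)$ is also a cluster of $\cT\backslash b$. The following lemma contains everything that we need to know about the trees displayed by the normal network.

\begin{lemma}
\label{types}
Let $(a, b)$ be a reticulated cherry of a normal network $\cN$ on $X$. Then $(a, b)$ is proper. Moreover, there are disjoint subsets $C_1=\{a\}$ and $C_2$ of $X-\{b\}$, and leaves $z_1\in C_1$ and $z_2\in C_2$, such that the following hold for each $\cT\in T(\cN)$.
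\begin{enumerate}[{\rm (i)}]
\item For some $i\in \{1, 2\}$, called the {\em type} of $\cT$, the set $A(\cT)$ is the largest cluster of $\cT\backslash b$ that contains $z_i$ and is contained in $C_i$.
\item There is a tree $\cT^*\in T(\cN)$ of the other type with $\cT^*\backslash b=\cT\backslash b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $q$ be the parent of $p_b$ other than $p_a$, and let $c$ be the other child of $q$. Let $C_2$ be the set of leaves that $c$ reaches, and put $z_1=a$ and $z_2=\ell(c)$. As $(q, p_b)$ is not a shortcut, $c$ reaches neither $p_a$ nor $p_b$. Since $c\notin \{a, b\}$, it follows that $a, b\notin C_2$.

Let $\cS$ be a switching. If $\cS$ uses $(p_a, p_b)$, then $A(\cT_{\cS})=\{a\}$, and $\cT_{\cS}$ has type~$1$. Otherwise, $A(\cT_{\cS})=\cS(c)$ and $z_2\in \cS(c)\subseteq C_2$. In particular, $(a, b)$ is proper. In the second case, let $t$ be the lowest full vertex strictly above $q$ in $\cS$, which exists as $a\notin \cS(q)$, and let $x$ be the child of $t$ that is not on the path in $\cS$ to $q$. Every cluster of $\cT_{\cS}\backslash b$ that properly contains $\cS(c)$ contains $\ell(x)$. Now $c$ is not on the tree-path for $x$, since $c$ is not below $x$ in $\cS$. Nor does $c$ reach $x$, since $(t, x)$ is not a shortcut. So $\ell(x)\notin C_2$ by Lemma~\ref{basic}(i), and $\cT_{\cS}$ has type~$2$. This proves (i). Changing the arc used into $p_b$ gives (ii).
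\end{proof}

If instead $\{a, b\}$ is a cherry of $\cN$, then we put $C_1=\{a\}$ and $z_1=a$, and give every tree in $T(\cN)$ type~$1$. With this convention, Lemma~\ref{types}(i) still holds.

Now let $\cN'$ be a tree-child network on $X$. Put $s_0=b$ and, for as long as $s_j$ has a parent that is not a reticulation, call this parent $s_{j+1}$. The resulting path $s_m, \ldots, s_1, s_0$ is the {\em spine} of $b$. It lies in every switching, and $s_m$ is either the root or the child of a reticulation. For $1\le j\le m$, let $x_j$ be the child of $s_j$ other than $s_{j-1}$, and let $e_j=(s_j, x_j)$. No $x_j$ reaches $b$, since a path from $x_j$ to $b$ would pass through $s_j$. We say that $b$ has a {\em ladder} if either
\begin{enumerate}[(a)]
\item $m\ge 3$, $x_1=x_3$, and $x_2$ is not a reticulation; or
\item $m\ge 4$, $x_1=x_3$, and $x_2=x_4$.
\end{enumerate}
The {\em top} of the ladder is $s_3$ in (a) and $s_4$ in (b); see Fig.~\ref{ladders}.

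\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9, every node/.style={inner sep=1.5pt, font=\small}]
\begin{scope}
\node (a3) at (0,3) {$s_3$};
\node (a2) at (0,2) {$s_2$};
\node (a1) at (0,1) {$s_1$};
\node (ab) at (0,0) {$b$};
\node (ax) at (-1.1,0.4) {$x_1$};
\node (ay) at (-1.1,-0.5) {$y_1$};
\node (az) at (1.2,1.1) {$x_2=y_2$};
\foreach \p/\q in {a3/a2, a2/a1, a1/ab, a3/ax, a1/ax, ax/ay, a2/az} \draw[->] (\p) -- (\q);
\node at (0,-1.2) {(a)};
\end{scope}
\begin{scope}[xshift=4.4cm]
\node (b4) at (0,4) {$s_4$};
\node (b3) at (0,3) {$s_3$};
\node (b2) at (0,2) {$s_2$};
\node (b1) at (0,1) {$s_1$};
\node (bb) at (0,0) {$b$};
\node (bx) at (-1.1,0.4) {$x_1$};
\node (by) at (-1.1,-0.5) {$y_1$};
\node (bw) at (1.1,1.4) {$x_2$};
\node (bz) at (1.1,0.5) {$y_2$};
\foreach \p/\q in {b4/b3, b3/b2, b2/b1, b1/bb, b3/bx, b1/bx, bx/by, b4/bw, b2/bw, bw/bz} \draw[->] (\p) -- (\q);
\node at (0,-1.2) {(b)};
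\end{scope}
\begin{scope}[xshift=8.8cm]
\node (cg) at (0,3) {$g$};
\node (c1) at (-0.7,2) {$u_1$};
\node (c2) at (0.7,2) {$u_2$};
\node (cr) at (0,1) {$r$};
\node (cb) at (0,0) {$b$};
\node (cy) at (-1.4,1) {$y_1$};
\node (cz) at (1.4,1) {$y_2$};
\foreach \p/\q in {cg/c1, cg/c2, c1/cr, c2/cr, cr/cb, c1/cy, c2/cz} \draw[->] (\p) -- (\q);
\node at (0,-1.2) {(c)};
\end{scope}
\end{tikzpicture}
\caption{The two ladders (a) and (b), and the diamond (c) that replaces them in Section~\ref{recur}. Each of $y_1$ and $y_2$ is a tree vertex or a leaf.}
\label{ladders}
\end{figure}

\begin{proposition}
\label{local}
Let $\cN$ be a normal network and let $\cN'$ be a tree-child network without trivial shortcuts, both on $X$. Suppose that $T(\cN)=T(\cN')$.
\begin{enumerate}[{\rm (i)}]
\item If $\{a, b\}$ is a cherry of $\cN$, then it is a cherry of $\cN'$.
\item If $(a, b)$ is a reticulated cherry of $\cN$, then either $b$ has a ladder in $\cN'$, or $(a, b)$ is a proper reticulated cherry of $\cN'$.
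\end{enumerate}
\end{proposition}

\begin{proof}
We prove (i) and (ii) together. All vertices and switchings below belong to $\cN'$. Given a switching $\cS$, take the lowest full vertex strictly above $b$ in $\cS$, and call its child $x$ off the path to $b$ the {\em partner} in $\cS$. Then $\ell(x)\in \cS(x)=A(\cT_{\cS})$, so the type of $\cT_{\cS}$ is the index $i$ with $\ell(x)\in C_i$. This depends only on $x$, and we call it the {\em type} of $x$.

\begin{sublemma}
\label{differ}
If a switching $\cS$ avoids $e_1, \ldots, e_j$ and its partner $x$ is not $x_j$, then $x$ and $x_j$ have different types.
\end{sublemma}

\begin{proof}
The partner in $\cS'=\cS[e_j]$ is $x_j$. The path from the root to $b$ is the same in $\cS'$ as in $\cS$, and the last two arcs of $\cS'$ to leave it end at $x$ and $x_j$. Hence $\cS'(x_j)\cup \cS'(x)$ is a cluster of $\cT_{\cS'}\backslash b$ that properly contains $A(\cT_{\cS'})=\cS'(x_j)$. Also $\cS'(x)\subseteq \cS(x)$, as the only new arc has its tail on that path. If $x$ and $x_j$ both had type $i$, this cluster would lie in $C_i$, contrary to Lemma~\ref{types}(i).
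\end{proof}

\begin{sublemma}
\label{alone}
If some switching $\cS$ avoids all of $e_1, \ldots, e_m$, then $(a, b)$ is a reticulated cherry of $\cN$ and a proper reticulated cherry of $\cN'$.
\end{sublemma}

\begin{proof}
Since $\cS(s_m)=\{b\}$, the vertex $s_m$ is not the root, so its parent is a reticulation $r$. Let $u_1$ and $u_2$ be the parents of $r$, and let $c_1$ and $c_2$ be their respective other children. These are distinct non-reticulations, and we label them so that $c_1$ does not reach $c_2$. Then $c_1$ reaches neither parent of $r$. For $i\in \{1, 2\}$, the partner in $\cS_i=\cS[(u_i, r)]$ is $c_i$, and $\cT_{\cS_1}\backslash b=\cT_{\cS_2}\backslash b$. The vertex $c_i$ is not on the spine and, as there are no trivial shortcuts, it is not a parent of $r$. So, for either value of $i$, we may choose $\cS$ so that $c_i$ is full in both $\cS_1$ and $\cS_2$.

Choose $\cS$ so that $c_2$ is full. If $c_1$ and $c_2$ have the same type, then Lemma~\ref{types}(i) gives $\cS_2(c_2)=\cS_1(c_1)=\cS_2(c_1)$, and so $c_1$ reaches $c_2$ by Lemma~\ref{basic}(ii); a contradiction. Thus both types occur, and $(a, b)$ is a reticulated cherry of $\cN$. If $m\ge 1$, then $x_1$ is a reticulation, and by (\ref{differ}) its type differs from those of both $c_1$ and $c_2$, which is impossible. Hence $r$ is the parent of $b$.

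Let $c_i$ be the one of type~$1$, and now choose $\cS$ so that $c_i$ is full. As $\cS_i(c_i)=\{a\}$, we have $c_i=a$, so $(a, b)$ is a reticulated cherry of $\cN'$. It is proper because every switching that avoids $(u_i, r)$ has a partner of type~$2$.
\end{proof}

By (\ref{alone}), we may assume that there is a least $k\ge 1$ such that every switching uses one of $e_1, \ldots, e_k$. Some switching $\cS_0$ avoids $e_1, \ldots, e_{k-1}$, so $x_1, \ldots, x_{k-1}$ are distinct reticulations. By the choice of $k$, the vertex $x_k$ either is one of them or is not a reticulation. Every partner is among $x_1, \ldots, x_k$, and $x_j$ is the partner in $\cS_0[e_j]$ for each $j\le k$. Applying (\ref{differ}) to these switchings shows that distinct vertices among $x_1, \ldots, x_k$ have different types. Furthermore, $x_j\neq x_{j+1}$ for all $j$, as there are no trivial shortcuts.

If $\{a, b\}$ is a cherry of $\cN$, then there is only one type, so $k=1$ and $x_1$ is not a reticulation. A switching $\cS$ in which $x_1$ is full has $\cS(x_1)=\{a\}$, so $x_1=a$. This proves (i).

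If $(a, b)$ is a reticulated cherry of $\cN$, then both types occur, and so there are exactly two partners, say $v$ and $y$. Therefore $(x_1, \ldots, x_k)$ is either $(v, y)$ with $y$ not a reticulation, or $(y, v, y)$. In both cases, $v=x_{k-1}$ is a reticulation whose other parent $u$ is not among $s_1, \ldots, s_k$. The next statement says that $x_{k+1}=v$, so that $b$ has a ladder, and this will complete the proof of (ii).

\begin{sublemma}
The vertex $u$ is the parent of $s_k$.
\end{sublemma}

\begin{proof}
Let $w$ be the child of $u$ other than $v$. Its only parent is $u$, so $w\notin \{s_0, \ldots, s_{k-1}\}$. Hence there is a switching $\cS$ that uses $(u, v)$ and $e_k$, and in which $w$ is full. Its partner is $y$; let $i$ be the type of $y$. By Lemma~\ref{types}(ii), there is a switching $\cS^*$ with partner $v$ such that $\cT_{\cS^*}\backslash b=\cT_{\cS}\backslash b$. It uses $e_{k-1}$ and, because it avoids $e_1$ when $k=3$, it also uses $e_k$. So
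$$V=\cS^*(v) \quad \mbox{and} \quad Y=\cS^*(y)$$
are the clusters of two siblings in $\cT_{\cS}\backslash b$.

The set $V$ is disjoint from $C_i$, as $v$ has the other type. On the other hand, $Y\subseteq C_i$, since $y$ is the partner in $\cS^*[(u, v)]$ and still reaches all of $Y$ there. The clusters $A(\cT_{\cS})$ and $Y$ of $\cT_{\cS}\backslash b$ share $\ell(y)$, so they are nested. Now $A(\cT_{\cS})$ is not larger than $Y$ because it misses $V$, and it is not smaller by Lemma~\ref{types}(i). Thus $A(\cT_{\cS})=Y$. It follows that $V$ and $\cS(s_k)=Y\cup \{b\}$ are the clusters of two siblings in $\cT_{\cS}$.

By Lemma~\ref{basic}(i), $V$ contains $\ell(v)$ but not $\ell(u)$. As $\cS$ uses $(u, v)$, this gives $V\subseteq \cS(v)$. Every cluster of $\cT_{\cS}$ that properly contains $V$ contains $b$, which $v$ does not reach. So $V=\cS(v)$, and comparing siblings gives $\cS(w)=\cS(s_k)$. Both $w$ and $s_k$ are full in $\cS$, and therefore $w=s_k$ by Lemma~\ref{basic}(ii).
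\end{proof}

This completes the proof of the proposition.
\end{proof}

\section{Recursion Lemmas}
\label{recur}

The algorithm has three moves, and we give one lemma for each. Suppose first that $b$ has a ladder with top $g$ in a tree-child network $\cN'$. For $i\in \{1, 2\}$, let $y_i$ be the child of $x_i$ if $x_i$ is a reticulation, and let $y_i=x_i$ otherwise. To {\em replace the ladder by a diamond}, delete the spine vertices strictly between $g$ and $b$, together with the reticulations among $x_1$ and $x_2$. Then add vertices $u_1$, $u_2$, and $r$, the arc $(r, b)$, and the arcs $(g, u_i)$, $(u_i, y_i)$, and $(u_i, r)$ for $i\in \{1, 2\}$, as in Fig.~\ref{ladders}(c).

\begin{lemma}
\label{diamond}
Let $\cN'$ be a tree-child network without trivial shortcuts. Replacing a ladder by a diamond gives a tree-child network without trivial shortcuts whose display set is $T(\cN')$.
\end{lemma}

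\begin{proof}
Both the ladder and the diamond are entered only at $g$, and are left only along arcs into the non-reticulations $b$, $y_1$, and $y_2$, all of which $g$ reaches. So the result is a tree-child network. The parents of $r$ are not adjacent, and no new arc joins the parents of another reticulation, so there are no trivial shortcuts.

It remains to compare the trees that the two parts induce on $b$, $y_1$, and $y_2$. In the ladder, using both $e_2$ and $e_3$ gives $((b, y_2), y_1)$, and every other choice gives $((b, y_1), y_2)$. In the diamond, the two arcs into $r$ give the same two trees.
\end{proof}

\begin{lemma}
\label{reduce1}
If $\{a, b\}$ is a cherry of both of the tree-child networks $\cN$ and $\cN'$ on $X$, then $T(\cN)=T(\cN')$ if and only if $T(\cN\backslash b)=T(\cN'\backslash b)$.
\end{lemma}

\begin{proof}
The map $\cT\mapsto \cT\backslash b$ is injective on trees with cherry $\{a, b\}$. It takes $T(\cN)$ onto $T(\cN\backslash b)$, and $T(\cN')$ onto $T(\cN'\backslash b)$.
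\end{proof}

\begin{lemma}
\label{reduce2}
Let $\cN$ be a normal network and let $\cN'$ be a tree-child network without trivial shortcuts, both on $X$. Suppose that $(a, b)$ is a reticulated cherry of both, with reticulation arcs $e$ and $e'$, respectively. Then $T(\cN)=T(\cN')$ if and only if $T(\cN\backslash e)=T(\cN'\backslash e')$.
\end{lemma}

\begin{proof}
By Lemma~\ref{deleting}(ii), $T(\cN)$ consists of the trees in $T(\cN\backslash e)$ and those obtained from them by moving $b$ so that it forms a cherry with $a$. The same holds for $\cN'$ and $e'$, which proves the `if' direction.

Conversely, suppose that $T(\cN)=T(\cN')$. The parent of $b$ in $\cN'$ is a reticulation, so $b$ has no ladder. By Lemma~\ref{types} and Proposition~\ref{local}(ii), $(a, b)$ is proper in both networks. Hence each of $T(\cN\backslash e)$ and $T(\cN'\backslash e')$ is the set of trees in $T(\cN)$ in which $\{a, b\}$ is not a cherry.
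\end{proof}

\section{The Algorithm}
\label{algorithm}

We now assemble the three moves into an algorithm, and then check its correctness and running time.

\medskip
\noindent {\sc CompareDisplaySets} \\
\noindent {\bf Input:} A normal network $\cN$ and a tree-child network $\cN'$ on $X$. \\
\noindent {\bf Output:} {\em Yes} if $T(\cN)=T(\cN')$, and {\em No} otherwise.

\begin{enumerate}[1.]
\item While $\cN'$ has a trivial shortcut $e$, replace $\cN'$ by $\cN'\backslash e$.

\item If $\cN$ has only one leaf, return {\em Yes}. Otherwise, choose a cherry $\{a, b\}$ or a reticulated cherry $(a, b)$ of $\cN$.

\item If a cherry was chosen:
\begin{enumerate}[(a)]
\item If $\{a, b\}$ is not a cherry of $\cN'$, return {\em No}.
\item Replace $\cN$ and $\cN'$ by $\cN\backslash b$ and $\cN'\backslash b$, and go to Step~2.
\end{enumerate}

\item If a reticulated cherry was chosen:
\begin{enumerate}[(a)]
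\item If $b$ has a ladder in $\cN'$, replace the ladder by a diamond.
\item If $(a, b)$ is not a reticulated cherry of $\cN'$, return {\em No}.
\item Replace $\cN$ and $\cN'$ by $\cN\backslash e$ and $\cN'\backslash e'$, where $e$ and $e'$ are the reticulation arcs of $(a, b)$, and go to Step~2.
\end{enumerate}
\end{enumerate}

Theorem~\ref{main} is a consequence of the following result.

\begin{theorem}
{\sc CompareDisplaySets} returns the correct answer, and it can be implemented to run in time $O(|X|)$.
\end{theorem}

\begin{proof}
By Lemmas~\ref{deleting} and~\ref{diamond}, $\cN$ stays normal and $\cN'$ stays tree-child. After Step~1, $\cN'$ never acquires a trivial shortcut. For Step~4(a) this is Lemma~\ref{diamond}, and the arcs created in Steps~3(b) and~4(c) all end at leaves. So Lemmas~\ref{deleting}(iii) and~\ref{diamond}--\ref{reduce2} show that no step changes whether $T(\cN)=T(\cN')$. The choice in Step~2 is possible by Lemma~\ref{cherries}. An answer {\em Yes} is correct because there is only one tree with a single leaf. An answer {\em No} is correct by Proposition~\ref{local}, since $b$ has no ladder once Step~4(a) is complete.

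Let $n=|X|$. Each deletion in Step~1 removes two vertices of $\cN'$, and each completed round of Steps~2--4 removes two vertices of $\cN$. By Lemma~\ref{cherries}, there are $O(n)$ deletions and rounds. Each deletion takes constant time, as do Steps~3 and~4, which involve only vertices within a bounded distance of $b$. A trivial shortcut, cherry, or reticulated cherry can be found by a scan in time $O(n)$, and this already gives the bound $O(n^2)$.

To avoid the repeated scans, list the trivial shortcuts of $\cN'$ and the cherries and reticulated cherries of $\cN$ once, at the start. Each is given by a connected subgraph with at most three arcs, and one that appears later must contain a newly created arc. A deletion creates at most two arcs, and all degrees are at most three, so the new entries can be added in constant time. An entry that is no longer valid is discarded, in constant time, when its turn comes. There are $O(n)$ entries altogether, and so the total running time is $O(n)$.
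\end{proof}

\end{document}
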